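# A short proof of rigidity for three-dimensional quasi-Einstein manifolds with constant scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Petersen and Wylie proved that a $(\lambda,3+m)$-Einstein manifold with $m>1$ has constant scalar curvature if and only if it is rigid. We give a short self-contained proof. A factorization with a sum-of-squares factor shows that the Ricci tensor is parallel. The argument is local, and it is the same for every $\lambda$, with or without boundary.

## 1. Introduction

A *$(\lambda,n+m)$-Einstein manifold* $(M^n,g,w)$ is a connected complete Riemannian manifold, possibly with boundary, together with a smooth function $w$ such that

$$
\operatorname{Hess}w=\frac wm(\operatorname{Ric}-\lambda g),\qquad w>0\ \text{ on }\operatorname{int}M,\qquad w=0\ \text{ on }\partial M .
$$

Here $\lambda$ and $m>0$ are constants. For integers $m>1$, these manifolds are the bases of warped product Einstein metrics with $m$-dimensional fiber [4].

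The manifold is *rigid* if it is Einstein or its universal cover is a product of Einstein manifolds. In every dimension, "Einstein" means that $\operatorname{Ric}$ is a constant multiple of $g$.

**Theorem** (He–Petersen–Wylie [5, Theorem 1.2]). *A $(\lambda,3+m)$-Einstein manifold with $m>1$ has constant scalar curvature if and only if it is rigid. In that case, if it has no boundary, it is up to scale a quotient of $\mathbb S^3$, $\mathbb S^2\times\mathbb R$, $\mathbb R^3$, $\mathbb H^2\times\mathbb R$ or $\mathbb H^3$ with the standard metric.*

We use the numbering of the arXiv version of [5]. In the journal version this is Theorem 1.3.

### Previous proofs

The simplest earlier proof of the full statement that I know is the original one. It shows that the Ricci eigenvalues are constant and subtracts two radial curvature equations. It then distinguishes cases according to the boundary and to the Kim–Kim constant $\mu$ [8]. These cases are settled using two further theorems: a classification for $\lambda=0$ and a splitting theorem.

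Later work made the classification explicit. Costa, Ribeiro and Zhou [3] treat compact manifolds with boundary, using isoparametric functions, the critical set of $w$, and an auxiliary 3-tensor $T$. Costa, Ribeiro and Santos [2] treat noncompact manifolds through a classification of solutions with $T=0$. For recent results in higher dimensions, see Horácio [7].

### What is new

The contribution of this note is the proof. From [5] I keep the constancy of the eigenvalues and the idea of subtracting the two radial equations.

The new step is to differentiate the resulting equation along $\nabla w$ and factor it. Let $c$ be the eigenvalue of $\frac1m(\operatorname{Ric}-\lambda g)$ on $\nabla w$, and let $a,b$ be the other two. We obtain

$$
(a-b)\,(a^2+b^2+mc^2)=0 .
$$

This gives $a=b$, and the defining equation then shows directly that the Ricci tensor is parallel. The case analysis and both auxiliary theorems are no longer needed, nor is the theory that supports them.

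| Ingredient of the proof in [5] | Here |
|---|---|
| The formula for the Laplacian of the scalar curvature, from [1] | The trace of the first-order identity (4) |
| The modified curvature tensor $Q$, its differential identity from [4], and its Kulkarni–Nomizu decomposition | The definitions of curvature and Ricci curvature |
| The Kim–Kim constant and the five normal forms of $w$ | Not used |
| The case analysis and the classification for $\lambda=0$ [5, Theorem 1.7] | The factorization above |
| The splitting theorem [5, Theorem 1.8], proved by Bochner's formula for a distance function | The line spanned by $\nabla w$ is parallel by (1) |
| The classification of solutions that are Einstein [5, §2] | Not used |

The proof uses no result about quasi-Einstein manifolds. Beyond elementary Riemannian geometry, it needs only the contracted Bianchi identity and, for the final list, the classification of space forms. It works for every $m>0$ with $m\ne1$, and it proves $\nabla\operatorname{Ric}=0$ without completeness.

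## 2. Proof of the theorem

A rigid manifold clearly has constant scalar curvature. Conversely, assume that the scalar curvature is constant. Regard $\operatorname{Ric}$ as a symmetric endomorphism and put

$$
X=\nabla w,\qquad B=\tfrac1m(\operatorname{Ric}-\lambda\operatorname{Id}),\qquad \tau=\operatorname{tr}B .
$$

Then $\tau$ is constant, and $\operatorname{div}B=0$ by the contracted Bianchi identity. The defining equation reads

$$
\nabla_YX=w\,BY. \tag{1}
$$

### Step 1. The eigenvalues of $B$ are constant

With $R(Y,Z)=\nabla^2_{Y,Z}-\nabla^2_{Z,Y}$, differentiating (1) gives

$$
R(Y,Z)X=\langle X,Y\rangle BZ-\langle X,Z\rangle BY+w\big((\nabla_YB)Z-(\nabla_ZB)Y\big). \tag{2}
$$

Take the trace in $Y$. The terms containing $\nabla B$ drop out, leaving $\operatorname{Ric}X=BX-\tau X$. Since $\operatorname{Ric}=mB+\lambda\operatorname{Id}$, this says

$$
BX=cX,\qquad\text{where } c=\frac{\lambda+\tau}{1-m}\ \text{ is constant.} \tag{3}
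$$

Differentiating (3) and using (1), we get

$$
(\nabla_YB)X=w\,(cB-B^2)Y. \tag{4}
$$

The trace in $Y$ of the left side is $(\operatorname{div}B)(X)=0$. Since $w>0$ on a dense set,

$$
\operatorname{tr}B^2=c\,\tau \qquad\text{on } M. \tag{5}
$$

(Identities (3) and (5) are due to Case, Shu and Wei [1]. Zhang [9] uses a similar first-order trace when the Ricci tensor is cyclic parallel.)

If $c\tau=0$, then $B=0$ and $M$ is Einstein. So assume $c\tau\neq0$. Then $c\ne0$ and $B$ vanishes nowhere. By (1), $X$ cannot vanish on a nonempty open set, so the open set

$$
U=\{w>0,\ X\neq0\}
$$

is dense in $M$.

At a point of $U$, let $a\ge b$ be the eigenvalues of $B$ on the plane $X^\perp$. By (3) and (5),

$$
a+b=\tau-c,\qquad a^2+b^2=c\,(a+b). \tag{6}
$$

These equations determine $a$ and $b$, which therefore have the same values at all points of $U$.

### Step 2. The factorization

Since $a$ and $b$ are constant, near any point of $U$ there is a smooth orthonormal frame $e_1,e_2$ of $X^\perp$ with $Be_1=ae_1$ and $Be_2=be_2$. Let $K_i$ be the sectional curvature of the plane spanned by $e_i$ and $X$.

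In (2), put $Y=e_1$ and $Z=X$, and take the inner product with $e_1$. The vector $(\nabla_XB)e_1=(a\operatorname{Id}-B)\nabla_Xe_1$ is orthogonal to $e_1$, and $(\nabla_{e_1}B)X$ is given by (4). Doing the same for $e_2$, we obtain

$$
(K_1+a)\,|X|^2=a(c-a)\,w^2,\qquad (K_2+b)\,|X|^2=b(c-b)\,w^2 .
$$

In dimension three, $\operatorname{Ric}(e_i,e_i)=K_i+\sec(e_1,e_2)$, so $K_1-K_2=m(a-b)$. Subtracting the two equations therefore gives

$$
(a-b)\Big((m+1)\,|X|^2+(a+b-c)\,w^2\Big)=0\qquad\text{on }U. \tag{7}
$$

Now differentiate (7) along $X$. By (1) and (3),

$$
X\big(|X|^2\big)=2c\,w|X|^2,\qquad X(w^2)=2w|X|^2 .
$$

Dividing by $2w|X|^2$, we find $(a-b)(a+b+mc)=0$. Multiply by $c$ and use (6):

$$
(a-b)\,(a^2+b^2+mc^2)=0 .
$$

The second factor is positive, so $a=b$. Then (6) becomes $a^2=ca$. If $a=c$, then $B=c\operatorname{Id}$ on $U$, hence on $M$, and $M$ is Einstein. The only other possibility is $a=b=0$.

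### Step 3. The product

Suppose $a=b=0$. On $U$, the tensor $B/c$ is the orthogonal projection onto the line $\mathbb RX$. This line field is parallel, because $\nabla_YX=wBY\in\mathbb RX$. Hence $\nabla B=0$ on $U$, and by density on $M$.

So far completeness has not been used. Because $M$ may have boundary, we construct the global splitting directly instead of quoting de Rham's theorem.

Replace $M$ by its universal cover. The image of $B$ is spanned by a parallel unit field $N$. Write $N=\nabla t$, with $t=0$ at some interior point. By (3), $X=vN$ for a smooth function $v$, and (1) gives

$$
dw=v\,dt,\qquad dv=c\,w\,dt .
$$

With $A=\begin{pmatrix}0&1\\ c&0\end{pmatrix}$, this says that $e^{-tA}\binom{w}{v}$ is constant. Thus $w=f(t)$ for a smooth function $f$ on $\mathbb R$.

Let $J$ be the component of $\{f>0\}$ containing $0$, and let $I$ be its closure in $\mathbb R$. The interior of $M$ is connected, so $t$ maps it into $J$. Since $w=0$ on $\partial M$, the function $t$ maps $\partial M$ into the set of endpoints of $I$. Hence $N$ is normal to $\partial M$, pointing inward over a left endpoint and outward over a right endpoint.

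Along a flow line of $N$, the function $t$ increases at unit speed. By completeness, a flow line can end only on $\partial M$. So $t$ maps every maximal flow line bijectively onto $I$, and the flow defines a diffeomorphism

$$
I\times\Sigma\longrightarrow M,\qquad \Sigma=t^{-1}(0).
$$

It is an isometry for the product metric, because $N$ is parallel. Since $B=0$ on $N^\perp$, the surface $\Sigma$ has constant curvature $\lambda$. This proves rigidity.

Finally, suppose $\partial M=\emptyset$. An Einstein three-manifold has constant sectional curvature, so in the Einstein case the universal cover is $\mathbb S^3$, $\mathbb R^3$ or $\mathbb H^3$, up to scale. In the product case $I=\mathbb R$, and $\Sigma$ is a complete simply connected surface of constant curvature. This gives the stated list. ∎

## 3. The hypotheses are needed

This section is not used in the proof.

**The condition $m\neq1$.** It enters only in (3). For $m=1$, the spatial Schwarzschild metric with its static potential is scalar-flat and not rigid.

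**The dimension.** He, Petersen and Wylie also showed that, for each $m>0$, rigidity fails on some four-dimensional solvable Lie groups [5, Theorem 1.4]. One explicit metric is enough to see this. It is a one-dimensional extension of Sol, of the kind studied in [6].

On $\mathbb R^4$, take

$$
g=dr^2+ds^2+\phi_+^2\,dx^2+\phi_-^2\,dy^2,\qquad \phi_\pm=e^{r\pm ks},\qquad 2k^2=m+2,\qquad w=e^r .
$$

This metric is left invariant on a solvable group $\mathbb R^2\ltimes\mathbb R^2$, and hence complete.

By the warped product formulas, the Ricci tensor on the flat $(r,s)$-plane is

$$
-\sum_\pm \frac{\operatorname{Hess}\phi_\pm}{\phi_\pm}=-2\,dr^2-2k^2\,ds^2 .
$$

On the unit vectors in the $x$ and $y$ directions it is

$$
-\frac{\Delta\phi_\pm}{\phi_\pm}-\frac{\langle\nabla\phi_+,\nabla\phi_-\rangle}{\phi_+\phi_-}=-(1+k^2)-(1-k^2)=-2 .
$$

Here the derivatives are taken in the $(r,s)$-plane, and the mixed components vanish. In the normalized coordinate frame, therefore,

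$$
\operatorname{Ric}=\operatorname{diag}\big(-2,\,-(m+2),\,-2,\,-2\big),\qquad \operatorname{Hess}w=w\operatorname{diag}(1,0,1,1).
$$

So $(\mathbb R^4,g,w)$ is $(\lambda,4+m)$-Einstein with $\lambda=-(m+2)$. For $m=1$ it also satisfies the extra condition $\Delta w=-\lambda w$ imposed in [5].

It is not rigid. In a product of Einstein manifolds, a simple Ricci eigenvalue belongs to a one-dimensional factor and must be zero. Here the simple eigenvalue is $-(m+2)$.

**Remark.** This example has bounded curvature, and $R(\cdot,\partial_r)\partial_r=\operatorname{diag}(0,0,-1,-1)$. Hence

$$
R(Y,\nabla w,\nabla w,Y)=\frac{|\nabla w|^2}{m}\big(\lambda|Y|^2-\operatorname{Ric}(Y,Y)\big)\qquad\text{for } Y\perp\nabla w,
$$

which is the radial $Q$-flatness condition of [5]. So the higher-dimensional rigidity criterion [5, Theorem 1.10], as stated in the arXiv version, needs a further hypothesis when the potential is exponential. Neither proof of the three-dimensional theorem uses that criterion.

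## References

1. J. Case, Y.-J. Shu and G. Wei, *Rigidity of quasi-Einstein metrics*, Differential Geom. Appl. 29 (2011), 93–100.
2. J. Costa, E. Ribeiro Jr and M. Santos, *On quasi-Einstein manifolds with constant scalar curvature*, arXiv:2505.18834.
3. J. Costa, E. Ribeiro Jr and D. Zhou, *Rigidity of compact quasi-Einstein manifolds with boundary*, arXiv:2401.16929.
4. C. He, P. Petersen and W. Wylie, *On the classification of warped product Einstein metrics*, Comm. Anal. Geom. 20 (2012), 271–311.
5. C. He, P. Petersen and W. Wylie, *Warped product Einstein metrics over spaces with constant scalar curvature*, Asian J. Math. 18 (2014), 159–190; arXiv:1012.3446.
6. C. He, P. Petersen and W. Wylie, *Warped product Einstein metrics on homogeneous spaces and homogeneous Ricci solitons*, arXiv:1302.0246.
7. M. A. R. M. Horácio, *Rigidity of compact quasi-Einstein manifolds with boundary and low-dimensional focal sets*, arXiv:2611.16314.
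8. D.-S. Kim and Y. H. Kim, *Compact Einstein warped product spaces with nonpositive scalar curvature*, Proc. Amer. Math. Soc. 131 (2003), 2573–2576.
9. F. Zhang, *Direct proofs for spaces with cyclic parallel Ricci tensor*, arXiv:2610.12930.
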